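\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Fsep}{F^{\mathrm{sep}}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
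\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[The Schinzel--Zassenhaus problem for Drinfeld modules]
{The Schinzel--Zassenhaus problem for Drinfeld modules with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the analogue of the Schinzel--Zassenhaus conjecture for every Drinfeld module of generic characteristic with complex multiplication, over an arbitrary finite field of constants: a non-torsion algebraic point of degree $d$ has local canonical height at least $c/d$ at some place. The order of magnitude is optimal. In particular the result holds for the Carlitz module over $\F_q[T]$ for every prime power $q$.
\end{abstract}

\maketitle

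\section{Introduction}
In this paper we determine how close the conjugates of a non-torsion point on a Drinfeld module with complex multiplication can all be to torsion points. The model is a conjecture of Schinzel and Zassenhaus~\cite{SZ}, according to which a nonzero algebraic integer of degree $d$ that is not a root of unity has a conjugate of absolute value at least $1+c/d$. Dobrowolski~\cite{Dob} established this up to a power of $\log d$, and Dimitrov~\cite{Dim} proved it in full. Habegger and Schmidt~\cite{HS24}, \cite{HS26} then adapted Dimitrov's method to certain postcritically finite polynomials over number fields.

For Drinfeld modules, Denis~\cite{Denis} constructed the canonical height, raised the analogue of Lehmer's problem, and proved an estimate of Dobrowolski's type for separable points of the Carlitz module. Estimates of this kind for modules with complex multiplication were obtained by Demangos~\cite{Dem} and improved by Bosser and Galateau~\cite{BG}. (See also David and Pacheco~\cite{DP} for points in abelian extensions, and Ghioca~\cite{Ghioca} for local inequalities.) For arbitrary algebraic points these estimates fall short of the Schinzel--Zassenhaus bound by an unbounded factor, already for the Carlitz module. We remove this factor.

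Let $q=p^r$ with $p$ prime, let $F$ be a global function field with field of constants $\F_q$, and let $A\subset F$ be the ring of functions regular away from a fixed place $\infty$. By a \emph{valuation} we mean a valuation $v$ of the algebraic closure $\Fbar$ with $v(F^\times)=\Z$. It is \emph{infinite} if it lies above $\infty$ and \emph{finite} otherwise. We set $|z|_v:=q^{-v(z)}$, and logarithms are taken to the base $q$.

Let $\phi$ be a Drinfeld $A$-module of generic characteristic over a finite extension $K\subset\Fbar$ of $F$. We regard $\phi_a$ as an additive polynomial $ax+\cdots$ in $K[x]$, and $\deg\phi_a$ is its degree in $x$. The \emph{local canonical height} of $\alpha\in\Fbar$ at $v$ and the (logarithmic) \emph{house} of $\alpha$ are
\begin{equation}
\la_v(\alpha):=\lim_{n\to\infty}\frac{\log^+|\phi_{a^n}(\alpha)|_v}{\deg\phi_{a^n}},
\qquad
\la(\alpha):=\max_v\la_v(\alpha),
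\end{equation}
where $a\in A$ is any nonconstant element. Since $v$ runs over valuations of $\Fbar$, the maximum takes all conjugates of $\alpha$ into account. We recall from \cite{Denis}, \cite{Poonen} that $\la_v-\log^+|\cdot|_v$ is bounded, that
\begin{equation}\label{heights}
\la_v(\phi_a(\alpha))=\deg\phi_a\cdot\la_v(\alpha),\qquad
\la_v(\alpha+\zeta)=\la_v(\alpha)\quad\text{for $\zeta$ torsion},
\end{equation}
and that $\la(\alpha)=0$ exactly when $\alpha$ is torsion.

The module $\phi$ has \emph{complex multiplication} if the rank of $\End_{\Fbar}(\phi)$ over $A$ is equal to the rank of $\phi$. Every module of rank one has this property. Our main result (Theorem~\ref{main}) is that for such a module there is a constant $c>0$ with
\begin{equation}\label{goal}
\la(\alpha)\geq\frac{c}{[K(\alpha):K]}\qquad\text{for all non-torsion $\alpha\in\Fbar$.}
\end{equation}
There is no restriction on $q$, on $A$, or on the field of complex multiplication, and $\alpha$ may be inseparable. Denis's conjecture, which asks for the same bound for the global canonical height, would imply \eqref{goal}. We do not prove that conjecture here.

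As in the work of Dobrowolski, Denis, and Dimitrov, the arithmetic input is a Frobenius congruence, and like Dimitrov we apply it to an expansion at $x=\infty$. The place of his square root and capacity estimate is taken by the form $dP/P$, where $P$ is the minimal polynomial of $\alpha$ and both the variable and the coefficients are differentiated. This form is fixed by the Cartier operator $\cC$. From a point violating \eqref{goal} we produce a differential on the curve of $F$ that is killed by $\cC^r$ but not by $\cC^{r-1}$, and that has more zeros than its poles allow.

In \S 2 we prove the required statement about differentials on a curve (Theorem~\ref{generic}). In \S 3 we attach logarithmic forms to divisors on a rank one module, and in \S 4 we modify the divisor of $\alpha$ so that its form becomes divisible by many primes (Proposition~\ref{prepare}). In \S 5 we truncate this form and estimate it at torsion points (Proposition~\ref{eta}). In \S 6 we descend to the curve of $F$ and prove \eqref{goal}. Finally, in \S 7 we spell out the result for the Carlitz module (Corollary~\ref{carlitz}) and show that it is optimal.

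\textbf{A note on notation.} From \S 3 on, $k$ is the algebraic closure of $\F_q$ in $\Fbar$, and all differentials are taken over $k$. The cardinality of $A/\fp$ is written $|\fp|$.

\section{Iterates of the Cartier operator}
Let $X$ be a smooth connected projective curve of genus $g$ over an algebraically closed field $k$ of characteristic $p$, and write $\cL(D)$ for the Riemann--Roch space of a divisor $D$. The \emph{Cartier operator} is an additive map on rational differentials whose kernel consists of the exact differentials, and which satisfies
\begin{equation}\label{cartier}
\cC(f^p\vt)=f\,\cC\vt,\qquad \cC(df/f)=df/f,\qquad (\Res_t\cC\vt)^p=\Res_t\vt .
\end{equation}
It commutes with pullbacks and traces in separable extensions, and $\ord_t\vt\geq pn$ implies $\ord_t\cC\vt\geq n$ (see \cite[\S 10]{Serre}).

Throughout this section we fix distinct points $s_1,\dots,s_w$ of $X$ and integers $i_1,\dots,i_w$, $j_1,\dots,j_e$ in $\{0,\dots,r-1\}$, where $e\geq0$, and we set
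\begin{equation}\label{Sdef}
S:=\sum_{m=1}^w p^{i_m}+\sum_{n=1}^e p^{j_n}.
\end{equation}
We also fix a separating function $z$ on $X$. A statement holds for \emph{general} $\mathbf t=(t_1,\dots,t_e)$ if it holds on a dense open subset of $X^e$. In particular we may assume that the $t_n$ are distinct, that they avoid the $s_m$ and any given finite set, and that $z-z(t_n)$ is a local parameter at $t_n$.

Let $E$ be a divisor whose support avoids the $s_m$. For $f\in\cL(qE)$ let $\delta_{a,t_n}(f)$ be the coefficient of $(z-z(t_n))^a$ in the expansion of $f$ at $t_n$, and define $\delta_{a,s_m}(f)$ in the same way with any local parameter at $s_m$. We consider the following linear forms on $\cL(qE)$:
\[
\cB:=\{\delta_{a,s_m}:1\leq a<p^{i_m}\}\cup\{\delta_{a,t_n}:1\leq a<p^{j_n}\},
\qquad \ell_n:=\delta_{p^{j_n},t_n}.
\]
The family $\cB$ has $b:=S-w-e$ members. The \emph{generic rank} of such a family is its rank at the generic point of $X^e$, which is also its rank for general $\mathbf t$. The next lemma uses hyperderivatives in a way familiar from the work of St\"ohr and Voloch~\cite{SV}.

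\begin{lemma}\label{trade}
For each $n$ choose $l_n$ with $0\leq l_n\leq j_n$. Set $\ell_n':=\ell_n$ if $l_n=j_n$, and $\ell_n':=\delta_{p^{j_n}+p^{l_n},t_n}$ otherwise. Then the generic rank of $\cB\cup\{\ell_n'\}$ is at most that of $\cB\cup\{\ell_n\}$.
\end{lemma}

\begin{proof}
We replace the $\ell_n$ one at a time. Choose a basis of $\cL(qE)$, so that each form becomes a vector with entries in $k(X^e)$. Let $D^{(a)}$ be the $a$-th hyperderivative with respect to $z$ in the $n$-th variable. For $a\geq1$ it kills the vectors attached to points other than $t_n$, and
\[
D^{(a)}\delta_{a',t_n}=\binom{a+a'}{a}\delta_{a+a',t_n}.
\]
If $a,a'<p^{j_n}\leq a+a'$, then the binomial coefficient is divisible by $p$. By the Leibniz rule, the $k(X^e)$-span $W$ of all members of the current family other than $\ell_n$ is therefore stable under $D^{(a)}$ for $a<p^{j_n}$. If $l_n<j_n$, then $\ell_n'=D^{(p^{l_n})}\ell_n$. So $\ell_n\in W$ implies $\ell_n'\in W$, and the replacement does not increase the rank.
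\end{proof}

Let $J$ be the set of indices $n$ with $j_n=r-1$.

\begin{lemma}\label{relations}
Suppose that
\begin{equation}\label{Ehyp}
\deg E>2g,\qquad q\deg E\geq S,\qquad (q-1)\deg E\geq S-w.
\end{equation}
For general $\mathbf t$, the vectors $(c_n)_{n\in J}$ that occur as the coefficients of the $\ell_n$, $n\in J$, in a linear relation among the members of $\cB\cup\{\ell_1,\dots,\ell_e\}$ form a space of dimension at most $rpg$.
\end{lemma}

\begin{proof}
For $0\leq l\leq r$ let $W_l:=\{f^{p^l}:f\in\cL(p^{r-l}E)\}$, so that $W_0=\cL(qE)$. We say that $\delta_{a,t}$ has \emph{level} $l$ if $p^l$ is the exact power of $p$ dividing $a$. A form of level $l$ vanishes on $W_{l+1}$. For $l<r$ let $b_l$ be the number of members of $\cB$ of level $l$, and set
\[
G_l:=p^{r-l-1}E-\sum_{i_m>l}p^{i_m-l-1}s_m-\sum_{j_n>l}p^{j_n-l-1}t_n,
\qquad \kappa_l:=(p-1)\deg G_l .
\]
The three conditions in \eqref{Ehyp}, together with the Riemann--Roch theorem, give respectively
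\[
\dim W_l/W_{l+1}=\kappa_l+b_l,\qquad \kappa_l\geq0,\qquad
\sum_{l<r}\kappa_l=(q-1)\deg E-b\geq e.
\]
For $0\leq l\leq r$ define
\[
M_l:=\sum_{l'<l}\kappa_{l'}+\#\{n:j_n\geq l\},
\]
and let $M$ be the least of these numbers. Since $M_r\geq e=M_0$, we have $M=M_l$ for some $l\leq r-1$. For this $l$, the forms of level less than $l$ factor through $W_0/W_l$. Counting the remaining forms one by one, we find that
\begin{equation}\label{upper}
\operatorname{rank}\bigl(\cB\cup\{\ell_n:n\notin J\}\bigr)\leq b+M-\#J.
\end{equation}
The lemma will follow from \eqref{upper} once we show that, generically,
\begin{equation}\label{lower}
\operatorname{rank}\bigl(\cB\cup\{\ell_1,\dots,\ell_e\}\bigr)\geq b+M-rpg.
\end{equation}

Take $\kappa_l$ boxes labeled $l$ for each $l<r$, and allow the index $n$ to occupy any box whose label is at most $j_n$. By the deficiency form of Hall's marriage theorem, $M$ of the indices can be placed in distinct boxes. Hence we can choose $l_n\leq j_n$ so that the numbers $e_l:=\#\{n:l_n=l\}$ satisfy
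\[
\sum_{l<r}\min(\kappa_l,e_l)\geq M.
\]
By Lemma~\ref{trade} we may replace $\ell_n$ by $\ell_n'$, which has level $l_n$. The rank of the new family is at least the sum over $l$ of the ranks on $W_l/W_{l+1}$ of its members of level $l$. We estimate these ranks at the generic point, working over an algebraic closure of $k(X^e)$.

Suppose that $f^{p^l}\in W_l$ is killed by the members of level $l$. The Taylor coefficients of $f$ with index divisible by $p$ do not contribute to $df$, and so
\[
\dv(df)\geq-pG_l+\sum_{l_n=l}t_n .
\]
Also $df=0$ if and only if $f^{p^l}\in W_{l+1}$. Fix $o\in X(k)$, put $a:=\deg G_l+g$, and choose $h\neq0$ with $\dv(h)\geq G_l-ao$. Then $h^p\,df$ vanishes at the $e_l$ points $t_n$ with $l_n=l$, and it is a global section of the sheaf $\mathcal E$ of exact differentials in $\Omega^1_X(pao)$. The exact sequence
\[
0\longrightarrow\mathcal O_X(ao)\xrightarrow{\ f\mapsto f^p\ }\mathcal O_X(pao)\xrightarrow{\ d\ }\mathcal E\longrightarrow0
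\]
shows that
\[
\dim H^0(\mathcal E)\leq(pa+1)-(a+1-g)=\kappa_l+pg.
\]
The space $H^0(\mathcal E)$ is defined over $k$, so vanishing at $e_l$ independent generic points cuts out a subspace of dimension at most $\max(0,\kappa_l+pg-e_l)$. Thus the members of level $l$ have rank at least $b_l+\min(\kappa_l,e_l)-pg$ on $W_l/W_{l+1}$. Summing over $l$ gives \eqref{lower}.
\end{proof}

\begin{theorem}\label{generic}
For each $c\geq0$ there is an integer $w_0=w_0(g,q,c)$ with the following property. Suppose that $w\geq w_0$, and let $E$ be a divisor whose support avoids the $s_m$, with
\[
\deg E\geq\frac{S}{q-1}-c.
\]
Then for general $\mathbf t$, every differential $\vt$ with $\cC^r\vt=0$ and
\begin{equation}\label{poles}
\dv(\vt)\geq qE-\sum_{m=1}^wp^{i_m}s_m-\sum_{n=1}^e(p^{j_n}+1)t_n
\end{equation}
satisfies $\cC^{r-1}\vt=0$.
\end{theorem}

\begin{proof}
Put $a:=rpg+g$ and take $w_0\geq q^2(c+a+2g+1)$. Let $o$ be a point different from the $s_m$. Since $S\geq w\geq w_0$, the divisor $E':=E-ao$ satisfies \eqref{Ehyp}. We take $\mathbf t$ general in the sense of Lemma~\ref{relations} for $E'$.

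For $h\in\cL(ao)$ the differential $h^q\vt$ satisfies \eqref{poles} with $E'$ in place of $E$. It is killed by $\cC^r$, so all of its residues vanish. The residue theorem, applied to $fh^q\vt$ for $f\in\cL(qE')$, therefore gives a linear relation among the members of $\cB\cup\{\ell_n\}$. The coefficient of $\ell_n$ in it is the coefficient of $(z-z(t_n))^{-p^{j_n}-1}dz$ in $h^q\vt$, which depends semilinearly on $h$. As $\dim\cL(ao)>rpg$, Lemma~\ref{relations} provides $h\neq0$ for which these coefficients vanish for all $n\in J$.

For this $h$, the poles of $h^q\vt$ at the $s_m$ and the $t_n$ have order at most $p^{r-1}$. So $\cC^{r-1}(h^q\vt)$ has at most simple poles at these points, and since its residues vanish it has none. Thus its divisor is at least $pE'$, which has degree greater than $2g-2$. Hence $h^p\,\cC^{r-1}\vt=0$.
\end{proof}

\begin{remark}
It is essential that $w_0$ does not depend on $e$. When $q=p$ the theorem says that no nonzero exact differential satisfies \eqref{poles}. That statement is false when $q>p$. Indeed, let $X=\mathbb P^1$, let all $i_m$ and $j_n$ be zero, and let $E=\lfloor S/(q-1)\rfloor\cdot\infty$. For $f=\sum c_n/(z-t_n)$, the differential $df$ satisfies \eqref{poles} under $(q-q/p)\deg E$ linear conditions on the $c_n$, and this number is less than $e$ when $e$ is large. For this reason we have to follow a differential through $r$ applications of $\cC$. Related bounds for the Cartier operator on the eigenspaces of cyclic covers are due to Bouw~\cite{Bouw} and Elkin~\cite{Elkin}.
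\end{remark}

\section{Logarithmic forms on rank one modules}
Until the proof of Theorem~\ref{main} we assume that $\phi$ has rank one and is sgn-normalized, and that $K$ is the field generated over $F$ by its coefficients. An element of $A$ of sign $1$ is called \emph{positive}. For a nonzero ideal $\fm$ we write $K_\fm:=K(\phi[\fm])$. We use the following results of Hayes (see \cite[\S\S 12--16]{Hayes} or \cite[Ch.~7]{Goss}).
\begin{itemize}
\item[(H1)] The extension $K/F$ is abelian and unramified at all finite places. The coefficients of $\phi_a$ are integral over $A$, and $\phi_a$ is monic if $a$ is positive.
\item[(H2)] The field $K_\fm$ is abelian over $F$, and $\Gal(K_\fm/K)\cong(A/\fm)^\times$, with $b$ acting on $\phi[\fm]$ by $\phi_b$. The extension $K_\fm/K$ is unramified outside $\fm$ and $\infty$, and is tamely ramified above $\infty$.
\item[(H3)] For a prime $\fp$, the extension $K_\fp/K$ is totally ramified at each place above $\fp$, and every nonzero element of $\phi[\fp]$ is a uniformizer there.
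\item[(H4)] Infinitely many primes $\fp$ have a positive generator $a$. Such a prime splits completely in $K$, and $\phi_a(x)\equiv x^{|\fp|}$ modulo each place above $\fp$.
\end{itemize}

From now on all primes of $A$ that we choose have $|\fp|\geq4$, and $\fm$ and $\fn$ denote products of distinct such primes, possibly empty. We call a character $(A/\fm)^\times\to k^\times$ \emph{basic} if it is a product, over all $\fp\mid\fm$, of field embeddings $A/\fp\to k$. If $\chi$ is basic then so is $\chi^{p^l}$ for all $l\in\Z$.

Set $L:=Kk$ and $L_\fm:=K_\fm k$. The group $\Gal(K_\fm/K)$ is generated by inertia groups and has order prime to $p$. So $\Gal(L_\fm/L)=(A/\fm)^\times$, and $L_\fm/L$ is everywhere tame. Given a valuation $v$, we let $\pi\in L$ be a uniformizer at $v$, and we let $\partial$ be the derivation $\pi\,d/d\pi$ of $\Fsep$. If $v$ is finite then $v(\pi)=1$. Suppose that $u$ lies in a finite separable extension of $L$ that is tame at $v$. Expanding $u$ in $k((\pi^{1/n}))$ with $p\nmid n$ shows that
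\begin{equation}\label{tame}
|\partial u|_v\leq|u|_v,\qquad\text{and}\qquad |\partial u|_v<1\ \text{ if }\ |u|_v\leq1.
\end{equation}

For $\alpha\in\Fbar$ let $P_\alpha$ be its minimal polynomial over $\Fsep$. Thus either $P_\alpha=x-\alpha$, or $P_\alpha=x^{p^i}-u$ with $i\geq1$ and $du\neq0$. A \emph{weighted divisor} is a finite formal sum $\mu=\sum\mu(\alpha)[\alpha]$ with coefficients in $k$, supported on non-torsion points that are integral over $A$. For $\mu\neq0$ we set
\[
d(\mu):=\sum_{\mu(\alpha)\neq0}\deg P_\alpha,\qquad
\la(\mu):=\max_{\mu(\alpha)\neq0}\la(\alpha).
\]
We write $\mu^{(l)}:=\sum\mu(\alpha)^{p^l}[\alpha]$, and we define the \emph{logarithmic form} of $\mu$ by
\begin{equation}\label{omega}
\omega_\mu:=\sum_\alpha\mu(\alpha)\frac{dP_\alpha}{P_\alpha}=U\,dx+V\,\frac{d\pi}{\pi},
\qquad U,V\in\Fsep(x).
\end{equation}
Here $d$ acts on the coefficients of $P_\alpha$ as well as on $x$. Let $N(\mu)$ be the smaller of the orders of vanishing of $U$ and $V$ at $x=\infty$. It does not depend on the choice of $v$ or $\pi$.

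For $\sigma\in\Aut(\Fbar/K)$ put $\sigma_*\mu:=\sum\mu(\alpha)[\sigma\alpha]$. Given a character $\chi:(A/\fm)^\times\to k^\times$, viewed as a character of $\Aut(\Fbar/K)$, we say that $\mu$ has \emph{type} $\chi$ if $\sigma_*\mu=\chi(\sigma)\mu$ for all $\sigma$. Let $\|\cdot\|_v$ denote the Gauss norm on $\Fbar(x)$ attached to the unit disc.

\begin{lemma}\label{basicfacts}
Let $\mu$ be a nonzero weighted divisor.
\begin{enumerate}
\item We have $\omega_\mu\neq0$ and $1\leq N(\mu)\leq d(\mu)$.
\item If $\mu$ has type $\chi$, then $\omega_\mu$ is a $k$-linear combination of forms $dP/P$, where $P\in K_\fm[x]$ is monic with roots in the support of $\mu$. Moreover $\sigma\omega_\mu=\chi(\sigma)\omega_\mu$ for $\sigma\in\Gal(L_\fm/L)$, and $\|U\|_v\leq1$ and $\|V\|_v<1$ for finite $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients of $dP_\alpha/P_\alpha$ vanish at $x=\infty$, are not both zero, and have no pole other than $\alpha$. So $U$ and $V$ vanish at $x=\infty$ and are not both zero. They have the common denominator $\prod P_\alpha$, which gives (i). In (ii), the function $\mu$ is constant on each orbit of $\Aut(\Fbar/K_\fm)$, and the product of the $P_\alpha$ over an orbit is a minimal polynomial over $K_\fm$. If $\sigma$ fixes $k$ then $\sigma\omega_\mu=\omega_{\sigma_*\mu}$. The inequalities follow from \eqref{tame}.
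\end{proof}

The Cartier operator is also defined on closed $1$-forms of the field $\Fsep(x)$, and the first two rules in \eqref{cartier} remain valid (see \cite[\S 7]{Katz}). In particular
\begin{equation}\label{fixed}
\cC\,\omega_{\mu^{(l+1)}}=\omega_{\mu^{(l)}}.
\end{equation}
For $f\in\Fsep(x)$ let $\langle f\rangle$ be its \emph{polynomial part}, the polynomial such that $f-\langle f\rangle$ vanishes at $x=\infty$. Fix a separating element $z\in F$, and set $\langle f\,dz+h\,dx\rangle:=\langle f\rangle dz+\langle h\rangle dx$. For a form $\eta$ with polynomial coefficients and $\zeta\in\Fsep$, we write $\eta(\zeta)$ for the differential of $\Fsep$ obtained by substituting $\zeta$ for $x$ and $d\zeta$ for $dx$.

\begin{lemma}\label{commute}
If $\omega$ is closed, then so is $\eta:=\langle\omega\rangle$, and we have $\cC\eta=\langle\cC\omega\rangle$ and $\cC(\eta(\zeta))=(\cC\eta)(\zeta)$.
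\end{lemma}

\begin{proof}
For a closed form we have
\[
\cC(f\,dz+h\,dx)=\Bigl(-\frac{\partial^{p-1}f}{\partial z^{p-1}}\Bigr)^{1/p}dz
+\Bigl(-\frac{\partial^{p-1}h}{\partial x^{p-1}}\Bigr)^{1/p}dx .
\]
Taking polynomial parts commutes with both partial derivatives and with $p$-th powers, which proves the first two assertions. By Cartier's theorem \cite[Thm.~7.2]{Katz} we can write $\eta=df_0+f_1^pz^{p-1}dz+f_2^px^{p-1}dx$ with $f_i\in\Fsep[x]$, and then $\cC\eta=f_1\,dz+f_2\,dx$. The last assertion follows by substitution.
\end{proof}

\section{Frobenius congruences}
We say that a weighted divisor $\mu$ is \emph{divisible by} a prime $\fp$ if, for every $l\in\Z$ and every valuation $v$ above $\fp$, the coefficients of $\omega_{\mu^{(l)}}$ in \eqref{omega} satisfy
\[
\|U\|_v\leq|\pi|_v,\qquad\|V\|_v\leq|\pi|_v .
\]
This property does not depend on $\pi$, and it is preserved by $k$-linear combinations.

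Let $a$ be the positive generator of a prime $\fq$. The group algebra $k[\phi[\fq]]$ acts on weighted divisors by translation, and we denote this action by $*$. We also set
\[
\phi_{a*}\mu:=\sum_\alpha\mu(\alpha)[\phi_a(\alpha)],\qquad
\phi_a^*\mu:=\sum_\beta\mu(\phi_a(\beta))[\beta].
\]
Both operations preserve the type. By \eqref{heights}, and because $\phi_a$ is separable,
\begin{equation}\label{pull}
d(\phi_a^*\mu)=|\fq|\,d(\mu),\qquad \la(\phi_a^*\mu)=\la(\mu)/|\fq|.
\end{equation}
Moreover $P_\alpha(\phi_a(x))$ is the product of the $P_\beta$ with $\phi_a(\beta)=\alpha$. Writing $\partial\phi_a$ for the result of applying $\partial$ to the coefficients of $\phi_a$, we get
\begin{equation}\label{pullform}
\omega_{\phi_a^*\mu}=a\,U(\phi_a)\,dx+\bigl(V(\phi_a)+U(\phi_a)\,\partial\phi_a\bigr)\frac{d\pi}{\pi}.
\end{equation}

\begin{lemma}\label{stable}
\begin{enumerate}
\item The action of $k[\phi[\fq]]$ preserves divisibility by any prime $\fp$.
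\item Let $\fp\neq\fq$. Then $\mu$ is divisible by $\fp$ if and only if $\phi_a^*\mu$ is, and in that case so is $\phi_{a*}\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translation by $\zeta\in\phi[\fq]$ replaces $U$ by $U(x-\zeta)$ and $V$ by $V(x-\zeta)-U(x-\zeta)\partial\zeta$. So (i) follows from \eqref{tame}. Composition with the monic integral polynomial $\phi_a$ preserves the Gauss norm, and $a$ is a unit above $\fp$, so the first assertion of (ii) follows from \eqref{pullform}. For the second, note that $\phi_a^*\phi_{a*}\mu$ is the sum of the translates of $\mu$ by $\phi[\fq]$.
\end{proof}

\begin{lemma}\label{frobenius}
Let $\mu$ have type $\chi$, where $\chi$ is a character modulo $\fm$, and let $\fp\nmid\fm$ be a prime with positive generator $a$. There is $\epsilon\in k^\times$ such that $\phi_{a*}\mu-\epsilon\mu$ is divisible by $\fp$.
\end{lemma}

\begin{proof}
By (H4) the Frobenius element of $\fp$ in the abelian extension $K_\fm/F$ fixes $K$. Let $\epsilon$ be the value of $\chi$ on it, and put $\mu':=\phi_{a*}\mu-\epsilon\mu$. Given $v$ above $\fp$, choose $\sigma\in\Aut(\Fbar/K)$ that fixes $v$ and acts on the residue field as the $|\fp|$-th power. Then $\mu'^{(l)}=\phi_{a*}\mu^{(l)}-\sigma_*\mu^{(l)}$, and the coefficient of $dx$ in its logarithmic form is
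\[
U=\sum_{\alpha\in\Fsep}\mu(\alpha)^{p^l}\Bigl(\frac1{x-\phi_a(\alpha)}-\frac1{x-\sigma\alpha}\Bigr).
\]
By (H4) we have $|\phi_a(\alpha)-\sigma\alpha|_v<1$, so $\|U\|_v<1$. By Lemma~\ref{basicfacts} also $\|V\|_v<1$, and $U$ and $V$ lie in $L_\fm(x)$. Since $L_\fm/L$ is unramified at $v$, both norms are at most $|\pi|_v$.
\end{proof}

\begin{proposition}\label{prepare}
Let $\fp_0,\fp_1,\dots,\fp_w$ be distinct primes with positive generators, and set $\fm:=\fp_1\cdots\fp_w$. Let $\alpha$ be a non-torsion point that is integral over $A$. Then there is a nonzero weighted divisor $\mu$ with the following properties.
\begin{enumerate}
\item Its type is a basic character modulo $\fm$, and it is divisible by $\fp_1,\dots,\fp_w$.
\item We have $d(\mu)\la(\mu)\leq[K(\alpha):K]\,\la(\alpha)\prod_{i=1}^w2|\fp_i|^2$.
\item We have $N(\mu^{(l)})\geq2$ for all $l$.
\end{enumerate}
\end{proposition}

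\begin{proof}
We first arrange (i) and (ii), by induction on $w$. For $w=0$ we take the sum of the distinct conjugates of $\alpha$ over $K$. Suppose that $\mu$, of type $\chi$, has been found for $\fp_1,\dots,\fp_{w-1}$, and let $a$ be the positive generator of $\fp:=\fp_w$.

If $\mu$ is invariant under translation by $\phi[\fp]$, then $\mu=\phi_a^*\nu$ for some $\nu$ of type $\chi$. By \eqref{pull} and Lemma~\ref{stable}, the divisor $\nu$ has the same properties as $\mu$, and $d(\nu)<d(\mu)$. Hence we may assume that $\mu$ is not invariant. Write $\mu=\sum_{h>0}\mu_h$, where $\mu_h$ is supported on points of house $h$. Translations respect this decomposition. Let $h$ be the least value for which $\mu_h$ is not invariant.

The augmentation ideal $I$ of $k[\phi[\fp]]$ is nilpotent, and $I/I^2\cong\phi[\fp]\otimes_{\F_p}k$. The characters of $(A/\fp)^\times$ occurring in this space are the field embeddings $A/\fp\to k$. As the group has order prime to $p$, the ideal $I$ is generated by eigenvectors for these characters. Therefore there is an eigenvector $D\in I$, whose character is an embedding $\iota$, with $D*\mu_h\neq0$. With $\epsilon$ as in Lemma~\ref{frobenius} we set
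\[
\mu':=D*(\phi_{a*}\mu-\epsilon\mu).
\]
It has type $\chi\iota$, and it is divisible by $\fp_1,\dots,\fp_w$ by Lemmas~\ref{stable} and~\ref{frobenius}. Also $d(\mu')\leq2|\fp|d(\mu)$ and $\la(\mu')\leq|\fp|\la(\mu)$. To see that $\mu'\neq0$, note that $\mu_{h/|\fp|}$ is invariant, so that $\phi_{a*}\mu_{h/|\fp|}$ is a multiple of $|\fp|$ and hence is zero. The part of $\mu'$ of house $h$ is therefore $-\epsilon D*\mu_h\neq0$. This completes the induction.

Finally we replace $\mu$ by $\phi_\theta^*\mu$, where $\theta$ is the positive generator of $\fp_0$. This preserves (i) and (ii). Since $\phi_\theta$ is monic and additive, $\partial\phi_\theta$ has degree at most $|\fp_0|/p$. So \eqref{pullform} gives $N(\mu^{(l)})\geq|\fp_0|-|\fp_0|/p\geq2$.
\end{proof}

\section{Estimates at torsion points}
We now fix the prime $\fp_0$ and its positive generator $\theta$, and we put $Q:=|\fp_0|$. The constants $c_1,c_2,\dots$ below depend only on $\phi$ and $\fp_0$, and in particular not on $\fm$. For a differential $\xi$ of $\Fsep$ we define its \emph{logarithmic order} at $v$ by
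\[
o_v(\xi):=\frac{1}{v(\pi)}\,v\Bigl(\frac{\xi}{d\pi/\pi}\Bigr).
\]

\begin{proposition}\label{eta}
There is a constant $c_1$ with the following property. Let $\mu\neq0$ satisfy \textup{(i)} and \textup{(iii)} of Proposition~\ref{prepare}, and suppose that $d(\mu)\la(\mu)\leq1$. Then there is a $1$-form $\eta$ with coefficients in $L_\fm[x]$ such that:
\begin{enumerate}
\item the forms $\eta,\cC\eta,\dots,\cC^{r-1}\eta$ are closed, $\cC^{r-1}\eta\neq0$, and $\cC^r\eta=0$;
\item the group $\Gal(L_\fm/L)$ acts on $\eta$ through a basic character;
\item for all $\fn$ and all $\zeta\in\phi[\fn]$, the differential $\xi=\eta(\zeta)$ satisfies
\begin{equation}\label{orders}
\begin{cases}
o_v(\xi)>0&\text{if $v$ is finite,}\\
o_v(\xi)\geq1&\text{if $v$ lies above a prime dividing $\fm$,}\\
o_v(\xi)\geq-c_1&\text{if $v$ is infinite.}
\end{cases}
\end{equation}
\end{enumerate}
\end{proposition}

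\begin{proof}
Let $n\geq0$ be the least integer with $p^n\geq N(\mu^{(n)})$. It exists by Lemma~\ref{basicfacts}, and $n\geq1$ because $N(\mu)\geq2$. Thus
\begin{equation}\label{window}
p^{n-1}<N(\mu^{(n-1)})\leq d(\mu).
\end{equation}
Write $p^{n-1}=Q^mp^i$ with $1\leq p^i<Q$, and set
\[
f:=\phi_{\theta^m},\qquad y:=f(x)^{p^i},\qquad\nu:=\mu^{(n-1+r)},\qquad
\eta:=\langle y^q\omega_\nu\rangle .
\]
The polynomial $y$ has degree $p^{n-1}$. By \eqref{fixed} and Lemma~\ref{commute} we may apply $\cC$ to $\eta$ repeatedly, and
\[
\cC^{r-1}\eta=\langle y^p\omega_{\mu^{(n)}}\rangle,\qquad
\cC^r\eta=\langle y\,\omega_{\mu^{(n-1)}}\rangle .
\]
The first form is nonzero by the choice of $n$, and the second is zero by \eqref{window}. This proves (i), and (ii) follows from Lemma~\ref{basicfacts}.

For (iii), let $U$ and $V$ be the coefficients of $\omega_\nu$, so that
\[
\eta(\zeta)=\langle\Phi\rangle(\zeta)\,\frac{d\pi}{\pi},\qquad\Phi:=y^q\,(U\,\partial\zeta+V).
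\]

\textbf{Case 1: $v$ is finite.} The denominator of $\Phi$ is monic and integral, so $|\langle\Phi\rangle(\zeta)|_v\leq\|\Phi\|_v$. By \eqref{tame} we have $|\partial\zeta|_v<1$. The first two lines of \eqref{orders} now follow from Lemma~\ref{basicfacts} and from the divisibility of $\mu$.

\textbf{Case 2: $v$ is infinite.} Choose $R\geq1$, depending only on $\phi$, such that $\la_v(u)\leq1$ implies $|u|_v\leq R$. Write $f=\sum f_jx^j$, and let $\varrho>0$ be the number with $\max_j|f_j|_v\varrho^j=R$. If $\alpha$ is in the support of $\nu$, then
\[
\la_v(f(\alpha))\leq Q^m\la(\mu)\leq d(\mu)\la(\mu)\leq1,
\]
so $|f(\alpha)|_v\leq R$. The Newton polygon shows that $f(u)=f(\alpha)$ for some $u$ with $|u|_v\leq\varrho$, and then $\alpha-u$ is a torsion point. Hence all finite poles of $\Phi/(x-\zeta)$ lie in a finite union of disjoint closed discs of radius $\varrho$ centered at torsion points.

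Consider one of these discs, with torsion center $\zeta'$, and let $\|\cdot\|$ be its Gauss norm. Since $f(x)=f(x-\zeta')+f(\zeta')$ and $f(\zeta')$ is torsion, we have $\|f\|\leq R$ and $\|y^q\|\leq R^{qQ}$. Let $P=\sum u_j(x-\zeta')^j$ be one of the polynomials in Lemma~\ref{basicfacts}(ii). The contribution of $dP/P$ to $U\partial\zeta+V$ is
\[
\frac{P'(x)}{P(x)}\,\partial(\zeta-\zeta')+\frac{\sum(\partial u_j)(x-\zeta')^j}{P(x)} .
\]
By (H2), the estimate \eqref{tame} applies to $\zeta-\zeta'$ and to the $u_j$. It follows that
\[
\|U\partial\zeta+V\|\leq\max\bigl(|\zeta-\zeta'|_v/\varrho,\,1\bigr)=\|x-\zeta\|/\varrho,
\]
and so $\|\Phi/(x-\zeta)\|\leq R^{qQ}/\varrho$.

The sum of the residues of a rational function $\Psi$ in the disc is the coefficient of $(x-\zeta')^{-1}$ in its Laurent expansion on a thin annulus just outside the disc, so it has absolute value at most $\varrho\|\Psi\|$. On the other hand, $\langle\Phi\rangle(\zeta)$ is the sum of the residues of $\Phi/(x-\zeta)$ at all of its finite poles. Therefore $|\langle\Phi\rangle(\zeta)|_v\leq R^{qQ}$, and we can take $c_1:=[L:Fk]\,qQ\log R$.
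\end{proof}

\section{The lower bound for the house}
Let $X$ and $Y$ be the smooth projective curves over $k$ with function fields $Fk$ and $L$, and let $\rho:Y\to X$ be the natural map, of degree $n_0$. We also write $\infty$ for the reduced divisor of $X$ above $\infty$, and we fix a point $o$ in its support. By (H1), the map $\rho$ is unramified outside $\infty$. The element $\gamma$ in the next proof plays the role of a product of Thakur's Gauss sums~\cite{Thakur}.

\begin{proposition}\label{descent}
There are integers $c_2,c_3\geq0$ with the following property. Let $\fm=\fp_1\cdots\fp_w$ and $\fn=\fq_1\cdots\fq_e$ be coprime. Let $\xi$ be a differential of $L_{\fm\fn}$ on which $\Gal(L_{\fm\fn}/L)$ acts through a basic character. Suppose that $\xi$ satisfies \eqref{orders}, that $\cC^r\xi=0$, and that $\cC^{r-1}\xi\neq0$.

Then there are points $s_m\in X$ above $\fp_m$ and $t_n\in X$ above $\fq_n$, integers $i_m,j_n\in\{0,\dots,r-1\}$, and a differential $\vt$ on $X$ with $\cC^r\vt=0$ and $\cC^{r-1}\vt\neq0$, such that \eqref{poles} holds with $S$ as in \eqref{Sdef} and
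\begin{equation}\label{Edef}
E=\Bigl(\Bigl\lfloor\frac{S}{q-1}\Bigr\rfloor-c_2\Bigr)o-c_3\infty .
\end{equation}
\end{proposition}

\begin{proof}
Let $\chi^q$ be the character of $\xi$, so that $\chi$ is also basic, and choose $\gamma\in L_{\fm\fn}^\times$ with $\sigma\gamma=\chi(\sigma)\gamma$ for all $\sigma$. Then $\vt_1:=\xi/\gamma^q$ is a differential on $Y$ that is killed by $\cC^r$ but not by $\cC^{r-1}$. For $P\in Y(k)$ and $v$ above $P$ write
\[
v(\gamma)/v(\pi)=n_P+\varepsilon_P,\qquad n_P\in\Z,\quad0\leq\varepsilon_P<1,
\]
and set $\Gamma:=\sum n_PP$. Since a power of $\gamma$ lies in $L$, these numbers do not depend on $v$, and $\deg\Gamma=-\sum\varepsilon_P$. We have $\varepsilon_P=0$ unless $P$ lies above $\infty$ or above a prime dividing $\fm\fn$.

Let $\fl\mid\fm\fn$ be a prime, with $|\fl|=p^R$. The points $t\in X(k)$ above $\fl$ correspond to the $\F_q$-linear embeddings $b\mapsto b(t)$ of $A/\fl$ into $k$. For each such $t$, the restriction of $\chi$ to $(A/\fl)^\times$ is $b\mapsto b(t)^{p^{a(t)}}$ for a unique $a(t)\in\{0,\dots,R-1\}$. As $t$ varies, $a(t)$ takes each of the values $j,j+r,\dots,j+R-r$ once, for some $j=j(\fl)\in\{0,\dots,r-1\}$. We let $t(\fl)$ be the point where $a(t)=j+R-r$.

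If $P$ lies above $t$, then by (H2) and (H3) the inertia group at $P$ is $(A/\fl)^\times$, and $b$ multiplies the uniformizer $\zeta\in\phi[\fl]$ by a unit congruent to $b(t)$. Hence $\varepsilon_P=p^{a(t)}/(p^R-1)$. In particular
\begin{equation}\label{digit}
\lfloor q\varepsilon_P\rfloor=
\begin{cases}
p^{j(\fl)}&\text{if $t=t(\fl)$,}\\
0&\text{otherwise,}
\end{cases}
\qquad\qquad
\sum_{P\mid\fl}\varepsilon_P=\frac{n_0\,p^{j(\fl)}}{q-1}.
\end{equation}
We set $s_m:=t(\fp_m)$, $i_m:=j(\fp_m)$, $t_n:=t(\fq_n)$, and $j_n:=j(\fq_n)$. Then
\begin{equation}\label{degGamma}
-\deg\Gamma\geq\frac{n_0S}{q-1}.
\end{equation}

At each $P$ we have
\[
\ord_P(\pi^{qn_P}\vt_1)=o_v(\xi)-1-q\varepsilon_P .
\]
By \eqref{orders}, this integer is at least $-\lfloor q\varepsilon_P\rfloor$ above $\fm$, at least $-\lfloor q\varepsilon_P\rfloor-1$ above $\fn$, at least $-c_1-1-q$ above $\infty$, and nonnegative elsewhere. Furthermore it is never equal to $-1$, since $\pi^{qn_P}\vt_1$ is killed by $\cC^r$ and so has no residues. Choose an integer $c_4$ with $qc_4\geq c_1+1+q$. By \eqref{digit} we obtain
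\[
\dv(\vt_1)\geq-q\Gamma-\rho^*\Bigl(\sum_mp^{i_m}s_m+\sum_n(p^{j_n}+1)t_n+qc_4\infty\Bigr).
\]

Let $c_2$ be the genus of $Y$. By \eqref{degGamma} and the Riemann--Roch theorem there is $h\in L^\times$ with
\[
\dv(h)\geq\Gamma+\bigl(\lfloor S/(q-1)\rfloor-c_2\bigr)\rho^*o .
\]
Fix, independently of all the data, a basis of $L$ over $Fk$ contained in $\cL(c_5\rho^*\infty)$ for some integer $c_5\geq0$. The $p$-th powers of its elements again form a basis, because $L/Fk$ is separable. Hence $\Tr(\beta^ph^p\,\cC^{r-1}\vt_1)\neq0$ for some basis element $\beta$, where $\Tr$ is the trace from $Y$ to $X$. Then
\[
\vt:=\Tr(\beta^qh^q\vt_1)
\]
is killed by $\cC^r$ but not by $\cC^{r-1}$. If a differential on $Y$ has divisor at least $\rho^*D$, then its trace has divisor at least $D$. So \eqref{poles} holds with $c_3:=c_4+c_5$.
\end{proof}

It remains to find torsion points at which the form of Proposition~\ref{eta} has a nonzero component along a basic character. For $\zeta\in\Fsep$ we write $\tilde\zeta:=(\zeta,d\zeta/dz)$.

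\begin{lemma}\label{dense}
Let $H\in\Fbar[x_1,x_2]$ be nonzero and of degree at most one in $x_2$. For all but finitely many primes $\fq$ we have $H(\tilde\zeta)\neq0$ for all nonzero $\zeta\in\phi[\fq]$.
\end{lemma}

\begin{proof}
After excluding finitely many $\fq$, we may assume that $dz/d\pi$ and the nonzero coefficients of $H$ are units at a valuation $v$ above $\fq$. By (H3) we have $v(\zeta)=1/(|\fq|-1)$ and $v(d\zeta/dz)=v(\zeta)-1$. When $|\fq|$ is large, the terms of $H(\tilde\zeta)$ therefore have distinct valuations.
\end{proof}

\begin{theorem}\label{rankone}
Let $\phi$ be a sgn-normalized Drinfeld module of rank one, and let $K$ be as in \textup{\S 3}. There is $c>0$ such that $\la(\alpha)\geq c/[K(\alpha):K]$ for all non-torsion $\alpha\in\Fbar$.
\end{theorem}

\begin{proof}
Let $g$ be the genus of $X$, and let $w:=w_0(g,q,1+c_2+c_3\deg\infty)$ be given by Theorem~\ref{generic}. Choose distinct primes $\fp_1,\dots,\fp_w$ with positive generators, different from $\fp_0$, and set
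\[
\fm:=\fp_1\cdots\fp_w,\qquad c:=\prod_{i=1}^w\frac1{2|\fp_i|^2}.
\]
Let $\alpha$ be non-torsion of degree $d$ over $K$. If $v(\alpha)<0$ for a finite $v$, then $\la_v(\alpha)=-v(\alpha)\geq1/d$ by (H1). So we may assume that $\alpha$ is integral over $A$. Suppose that $d\,\la(\alpha)<c$. Then Propositions~\ref{prepare} and~\ref{eta} provide a form $\eta$. We write
\[
\eta':=\cC^{r-1}\eta=f_1(x)\,dz+f_2(x)\,dx,\qquad H(x_1,x_2):=f_1(x_1)+f_2(x_1)x_2,
\]
so that $H\neq0$ and $\eta'(\zeta)=H(\tilde\zeta)\,dz$.

For a pair of variables $Z$ let $\Delta_Z$ be the difference operator $H(\mathbf x)\mapsto H(\mathbf x+Z)-H(\mathbf x)$. Let $e\geq0$ be the largest integer for which $\Delta_{Z_1}\cdots\Delta_{Z_e}H$ is a nonzero polynomial. By maximality this polynomial does not depend on $\mathbf x$, so it equals
\begin{equation}\label{polar}
H_e(Z_1,\dots,Z_e):=\sum_{I\subset\{1,\dots,e\}}(-1)^{e-\#I}H\Bigl(\sum_{n\in I}Z_n\Bigr).
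\end{equation}
It is additive in each $Z_n$, because $\Delta_{Z+Z'}=\Delta_Z+\Delta_{Z'}+\Delta_Z\Delta_{Z'}$.

There are only finitely many ways to choose points $s_m$ above the $\fp_m$ and integers $i_1,\dots,i_w,j_1,\dots,j_e$ in $\{0,\dots,r-1\}$. For each choice, Theorem~\ref{generic} applies to the divisor \eqref{Edef}. Let $\mathcal U\subset X^e$ be a dense open set on which its conclusion holds for all of these choices. We now select, one after another, distinct primes $\fq_1,\dots,\fq_e$ not dividing $\fm$ and nonzero points $\zeta_n\in\phi[\fq_n]$ such that
\begin{itemize}
\item[(a)] every $(t_1,\dots,t_e)$ with $t_n$ above $\fq_n$ lies in $\mathcal U$;
\item[(b)] the element $u:=H_e(\tilde\zeta_1,\dots,\tilde\zeta_e)$ is nonzero.
\end{itemize}
At the $n$-th step we need the fibers of $\mathcal U$ over the finitely many tuples $(t_1,\dots,t_n)$ to be nonempty, and we need $H_e(\tilde\zeta_1,\dots,\tilde\zeta_n,Z_{n+1},\dots,Z_e)\neq0$. Each requirement excludes only finitely many $\fq_n$, the second by Lemma~\ref{dense}. So the selection is possible.

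Put $\fn:=\fq_1\cdots\fq_e$ and $\zeta:=\zeta_1+\dots+\zeta_e$, and let $G:=\Gal(L_{\fm\fn}/L_\fm)=\prod_n(A/\fq_n)^\times$. For a character $\psi:G\to k^\times$ let
\[
\Pi_\psi:=\frac1{\#G}\sum_{\sigma\in G}\psi(\sigma)^{-1}\sigma .
\]
The element $(b_n)\in G$ sends $u$ to the value of $H_e$ at the pairs attached to the points $\phi_{b_n}(\zeta_n)$, and this value is an additive function of each $b_n\in A/\fq_n$. Every additive map $A/\fq_n\to\Fbar$ is a linear combination of field embeddings. Hence $\Pi_\psi u\neq0$ for some basic character $\psi$. On substituting $Z_n=\tilde\zeta_n$ in \eqref{polar}, each term with $I\neq\{1,\dots,e\}$ is fixed by one of the factors of $G$, and $\psi$ is nontrivial on each factor. So these terms are killed by $\Pi_\psi$, and
\[
\Pi_\psi\,\eta'(\zeta)=(\Pi_\psi u)\,dz\neq0 .
\]

Now set $\xi:=\Pi_{\psi^{q/p}}\,\eta(\zeta)$. Since $\cC\,\Pi_{\psi^p}=\Pi_\psi\,\cC$, Lemma~\ref{commute} gives
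\[
\cC^{r-1}\xi=\Pi_\psi\,\eta'(\zeta)\neq0,\qquad\cC^r\xi=0 .
\]
The differential $\xi$ is a $k$-linear combination of the $\eta(\sigma\zeta)$, so it satisfies \eqref{orders}. The group $\Gal(L_{\fm\fn}/L)=(A/\fm)^\times\times G$ acts on it through a basic character, by Proposition~\ref{eta}(ii). Thus Proposition~\ref{descent} yields a differential $\vt$ on $X$ that satisfies \eqref{poles}, with $\cC^r\vt=0$ and $\cC^{r-1}\vt\neq0$. By (a), this contradicts Theorem~\ref{generic}.
\end{proof}

\begin{theorem}\label{main}
Let $\phi$ be a Drinfeld $A$-module of generic characteristic with complex multiplication, defined over a finite extension $K$ of $F$. There is a constant $c=c(\phi,K)>0$ such that every non-torsion $\alpha\in\Fbar$ satisfies
\[
\la(\alpha)\geq\frac{c}{[K(\alpha):K]} .
\]
\end{theorem}

\begin{proof}
The algebra $F':=\End_{\Fbar}(\phi)\otimes_AF$ is a field with a single place above $\infty$, and we embed it in $\Fbar$ by taking linear coefficients. Let $A'$ be the integral closure of $A$ in $F'$. Over $\Fbar$, the module $\phi$ is isogenous to one with endomorphism ring $A'$ \cite[\S 4.7]{Goss}. The latter is a Drinfeld $A'$-module of rank one, and so it is isomorphic to a sgn-normalized $A'$-module $\phi'$ \cite[\S 7.2]{Goss}. Let $K'$ be the field generated over $F'$ by the coefficients of $\phi'$, and let $f:\phi\to\phi'$ be the resulting isogeny.

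If $\alpha$ is non-torsion then so is $f(\alpha)$, and $[K'(f(\alpha)):K']$ is at most a constant multiple of $[K(\alpha):K]$. It follows from the definition that the local height of $f(\alpha)$ for $\phi'$ at $v$ is $\deg f\cdot\la_v(\alpha)$. Normalizing $v$ with respect to $F'$ instead of $F$ multiplies it by at most $[F':F]$. The result now follows from Theorem~\ref{rankone}, applied to $\phi'$ with $F'$ and its field of constants in place of $F$ and $\F_q$.
\end{proof}

\begin{remark}
The number $e$ and the primes $\fq_n$ depend on $\alpha$, and we have made no attempt to bound them. They do not enter into the constant $c$ of Theorem~\ref{rankone}, which is effective.
\end{remark}

\section{The example of the Carlitz module}
Let $A=\F_q[T]$ and $K=F=\F_q(T)$, and let $\phi$ be the Carlitz module, given by $\phi_T(x)=Tx+x^q$. Fix an infinite valuation, with absolute value $|\cdot|$ and local height $\la_\infty$, and set $\varrho_0:=q^{1/(q-1)}$. Then $|\phi_T(u)|=|u|^q$ if $|u|>\varrho_0$, and $|\phi_T(u)|\leq q|u|$ otherwise. It follows that
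\begin{equation}\label{carlitzheight}
\la_\infty(u)\leq\log\max(|u|,\varrho_0),\qquad\la_\infty(u)\leq2|u| .
\end{equation}
For the second inequality when $0<|u|\leq\varrho_0$, apply the first to $\phi_{T^n}(u)$, where $n$ is the largest integer with $q^n|u|\leq\varrho_0$. In this case Theorem~\ref{main} can be stated without reference to heights.

\begin{corollary}\label{carlitz}
For every prime power $q$ there is $c_q>0$ with the following property. Let $\alpha$ be integral over $\F_q[T]$ and of degree $d$ over $\F_q(T)$, and suppose that $\alpha$ is not a torsion point of the Carlitz module.
\begin{enumerate}
\item Some conjugate of $\alpha$ is at distance at least $c_q/d$ from every torsion point.
\item If $q^n\geq d/c_q$, then some conjugate of $\phi_{T^n}(\alpha)$ has absolute value greater than $q^{1/(q-1)}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $c_q:=c/2$, with $c$ as in Theorem~\ref{main}. The local heights of $\alpha$ at finite valuations vanish, so some conjugate $\alpha'$ has $\la_\infty(\alpha')\geq2c_q/d$. For torsion $\zeta$ we have $\la_\infty(\alpha'-\zeta)=\la_\infty(\alpha')$, and (i) follows from \eqref{carlitzheight}. In (ii) we have $\la_\infty(\phi_{T^n}(\alpha'))\geq2>\log\varrho_0$, and we apply \eqref{carlitzheight} again.
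\end{proof}

\begin{example}
Let $\alpha_n$ satisfy $\phi_{T^n}(\alpha_n)=1/T$. At a valuation above $T$ we have $v(\alpha_n)=-q^{-n}$, so $\alpha_n$ has degree $d=q^n$. By \eqref{carlitzheight} we have $\la(1/T)=1$, and therefore $\la(\alpha_n)=1/d$. More generally, for any $\phi$ and any non-torsion $\beta\in K$, a solution of $\phi_a(\alpha)=\beta$ has degree at most $\deg\phi_a$ and house $\la(\beta)/\deg\phi_a$. Thus the dependence on the degree in Theorem~\ref{main} cannot be improved for any Drinfeld module.
\end{example}

\begin{remark}
Case 2 in the proof of Proposition~\ref{eta} requires every conjugate of $\alpha$ to be close to a torsion point. A bound on the global canonical height gives this only on average, which is why the argument does not extend as it stands to Denis's conjecture.
\end{remark}

\end{document}
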